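\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bPic}{\operatorname{bPic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
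\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bo}{\boxtimes}
\newcommand{\wt}{\widetilde}
\title{Fourier--Mukai partners\\of products and product quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the derived category of a smooth complex projective
variety determines its Fano and canonically polarized direct factors:
if $K_Z$ or $-K_Z$ is ample and $X$ is arbitrary, every
Fourier--Mukai partner of $X\times Z$ has the form $X'\times Z$.
If $K_Z$ is trivial, every partner has a finite \'etale cover
$X'\times Z'$ with $K_{Z'}$ trivial and $\dim Z'=\dim Z$.
We extend the first result to free quotients $(X\times Z)/G$ under
the Reid--Tai condition on $Z$. When $Z$ is regular and the canonical
classes of the two factors have the same sign, we describe all
partners of such a quotient in terms of partners of $X$.
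\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

We work over $\C$. Varieties are irreducible, and $\Db(W)$ is the
bounded derived category of coherent sheaves on $W$. A
\emph{Fourier--Mukai partner} of a smooth projective variety $W$ is
a smooth projective variety $Y$ admitting an exact $\C$-linear
equivalence $\Db(W)\simeq\Db(Y)$.

Bondal and Orlov showed that $W$ has no partner other than itself
when $K_W$ or $-K_W$ is ample \cite{BO}. Kawamata showed that all
partners are K-equivalent to $W$ when one of these classes is big
\cite{Kawamata}. Among varieties with trivial canonical bundle,
being abelian and being hyperk\"ahler are derived invariants
\cite{HNW}. We ask what remains of these statements when the
hypothesis concerns only one direct factor of $W$.

The closest earlier results involve an abelian factor. Sundelius
studied autoequivalences of products with an elliptic curve; see
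\cite[Section~3.2]{Zuo}. Zuo decomposed all equivalences between
products of a Fano variety with an abelian variety
\cite[Theorem~3.2]{Zuo}. He also treated the coprime moduli space
\[
 U_C(r,d)=\bigl(J\times SU_C(r,L)\bigr)/J[r]
\]
of a curve of genus at least three with Jacobian $J$, and proved
that each of its partners is a similar quotient with the same Fano
factor \cite[Theorem~2.10]{Zuo}. His proofs separate the two factors
by the anticanonical and Albanese morphisms. Neither is available
for a general product. For example, the product of a Fano variety
with a regular variety of general type has no one-forms, and no
nonzero power of its canonical bundle has a section.

Our main theorem allows one factor to be any of the three basic
types of birational geometry, and assumes nothing about the other.

\begin{theorem}[Invariance of direct factors]\label{main}
Let $X$ and $Z$ be smooth projective varieties, and let $Y$ be a
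Fourier--Mukai partner of $X\times Z$.
\begin{enumerate}
\item If $K_Z$ or $-K_Z$ is ample, then $Y\simeq X'\times Z$ for a
smooth projective variety $X'$.
\item If $\omega_Z\simeq\cO_Z$, there is a finite \'etale cover
$X'\times Z'\to Y$ with $\omega_{Z'}\simeq\cO_{Z'}$ and
$\dim Z'=\dim Z$. If moreover $Y$ is simply connected, then
$Y\simeq X'\times Z'$, and $Z$ and $Z'$ have isomorphic Hochschild
cohomology algebras.
\end{enumerate}
\end{theorem}

When $X$ is a point, part (1) is the reconstruction theorem of
Bondal and Orlov. In general it gives the following invariants of
an arbitrary variety.

\begin{corollary}
Derived equivalent smooth projective varieties have the same Fano
direct factors and the same canonically polarized direct factors,
up to isomorphism.
\end{corollary}

Part (1) is a special case of a theorem on quotients.
A \emph{K-trivial fibration} of a smooth projective variety $V$ is
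a smooth projective surjection $V^\circ\to S$, defined on a dense
open subset, whose fibres $F$ are connected and satisfy
$K_F\equiv0$. Call $V$ \emph{primitive} if the fibres of every such
fibration are points. Since $K_F=K_V|_F$, this holds whenever $K_V$
or $-K_V$ is big. For a finite group $G$ acting on $Z$, we use the
Reid--Tai condition
\begin{equation}\label{reidtai}
 \operatorname{age}(g;T_zZ)>1
 \qquad(1\ne g\in G,\ z\in Z^g).
\end{equation}
It says that $G$ acts freely in codimension one and that $Z/G$ is
terminal \cite{Reid}.

\begin{theorem}[Partners of product quotients]\label{quotient}
Let a finite group $G$ act on smooth projective varieties $X$ and
$Z$, with free diagonal action on $X\times Z$. Assume that $Z$ is
primitive and satisfies \eqref{reidtai}. Then every Fourier--Mukai
partner of $(X\times Z)/G$ is a free diagonal quotient
\[
 (X'\times Z')/G,
\]
where $X'$ and $Z'$ are smooth projective $G$-varieties and $Z'$ is
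equivariantly K-equivalent to $Z$. If $K_Z$ or $-K_Z$ is ample, then
$Z'$ is equivariantly isomorphic to $Z$.
\end{theorem}

If the two canonical classes have the same sign, we can also say
exactly which $X'$ occur.

\begin{theorem}\label{classification}
In Theorem~\ref{quotient}, suppose that $\epsilon K_Z$ is ample and
$\epsilon K_X$ is nef for some $\epsilon\in\{1,-1\}$.
Then $\Db(X')\simeq\Db(X)$. In particular, the partners of
$X\times Z$ are exactly the products of $Z$ with the partners of $X$.

If also $H^1(Z,\cO_Z)=0$, the partners of $(X\times Z)/G$ are exactly
the free diagonal quotients $(X'\times Z)/G$ for which there exist
an equivalence kernel $Q\in\Db(X\times X')$ and a line bundle
$\mathcal L$ on $Z$ such that $Q\bo\mathcal L$ is $G$-linearizable.
\end{theorem}

The spaces $U_C(r,d)$ above satisfy all these hypotheses, by the age
computation in \cite[Lemma~2.1]{Zuo}. For that example Zuo goes
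further and, when $\Aut(C)=1$, expresses the linearization condition
through Orlov isometries.

Section~\ref{seckernel} constructs a substitute for the canonical
morphism from the support of the Fourier--Mukai kernel. This gives
K-trivial fibrations of both varieties over a common base.
A primitive factor lies in the base direction.
Section~\ref{secquotients} recovers it birationally from a moduli
space of complexes, and then biregularly by comparing discrepancies;
this proves Theorems~\ref{quotient} and~\ref{classification}.
A factor with trivial canonical bundle lies in the fibre direction.
Section~\ref{sectrivial} recovers it from Hochschild cohomology, by
showing that a tensor decomposition forces a polyvector field to
satisfy the Pl\"ucker relations. The questions left open are listed
in Remark~\ref{scope}.

\section{Geometry of the kernel}\label{seckernel}

Fix an equivalence $\Phi:\Db(W)\to\Db(Y)$ between smooth projective
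varieties, with kernel $P$, and put $\Gamma=\Supp(P)\subset W\times Y$.
We use the following facts from \cite[Chapters~4--6]{Huybrechts}.
The varieties have equal dimension, and
$P\otimes\omega_W\simeq P\otimes\omega_Y$. The inverse kernel is
supported on the transpose of $\Gamma$. Both projections of $\Gamma$
are surjective with connected fibres, and the fibre $\Gamma_y$ over
$y\in Y$ is the support of $\Phi^{-1}(k(y))$. Every curve in
$\Gamma_y$ has $K_W$-degree zero.

To compare divisors on different birational models, set
\[
 \bPic(V)=\varinjlim\Pic(V')\otimes\Q,
\]
where $V'$ runs through the normal projective models of $\C(V)$.
Pullback along a dominant rational map is injective on these groups,
as one sees by restricting to a general multisection and pushing
forward. We omit such pullbacks from the notation. Birational smooth
projective varieties are \emph{K-equivalent} if their canonical
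classes agree in this group.

\subsection{The fibration defined by an equivalence}

The next statement combines the determinant argument of Kawamata
\cite{Kawamata} with the quotient theorem of Campana and Koll\'ar
\cite{Campana}, \cite[Theorem~IV.4.16]{Kollar}. The latter says that
a proper family of connected closed subsets of a normal projective
variety $V$ determines a dense open subset $V^\circ$ and a proper
morphism $V^\circ\to S$, each fibre of which is a full class of the
equivalence relation on $V$ generated by the family.
Compare \cite{Toda} for the fibration given by pluricanonical sections.

\begin{proposition}\label{fibration}
Write $W=V\times C$, where $\omega_C\simeq\cO_C$ and $C$ may be a
point. There are K-trivial fibrations $V^\circ\to S$ and
$g:Y^\circ\to S$ over a smooth affine variety with the following
properties. Put $W^\circ=V^\circ\times C$, with induced map
$f:W^\circ\to S$.
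\begin{enumerate}
\item We have
\begin{equation}\label{support}
 \Gamma\cap(W^\circ\times Y)=\Gamma\cap(W\times Y^\circ)
 \subset W^\circ\times_SY^\circ.
\end{equation}
\item We have $K_W=K_Y$ in $\bPic(W^\circ\times_SY^\circ)$, and the
fibres of $f$ and $g$ have torsion canonical bundles.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply the quotient theorem to the images of the sets $\Gamma_y$ in
$V$, obtaining $V^\circ\to S$. Each $\Gamma_y$ either misses
$W^\circ$ or lies in one fibre of $f$. The points $y$ of the second
kind form an open subset $Y^\circ$, because $\Gamma$ is proper.
Put $\Gamma^\circ=\Gamma\cap(W^\circ\times Y^\circ)$.
Its image in $S\times Y^\circ$ is proper and bijective over
$Y^\circ$. By Zariski's main theorem it is the graph of a morphism
$g:Y^\circ\to S$, and \eqref{support} holds. The map
$\Gamma^\circ\to S$ is proper with connected fibres, and
$\Gamma^\circ$ surjects onto $Y^\circ$. Hence $g$ is proper with
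connected fibres. Shrink $S$ so that it is smooth and affine and
$f,g$ are smooth.

Call a kernel $P_1\in\Db(V_1\times V_2)$ \emph{balanced} if
$P_1\otimes\omega_{V_1}\simeq P_1\otimes\omega_{V_2}$.
The kernel $P$, its inverse, and $\cO_{W\times_VW}$ are balanced.
If $P_1$ and $P_2\in\Db(V_2\times V_3)$ are balanced and $A$ is an
ample line bundle on $V_2$, then
\[
 Rp_{13*}\bigl(p_{12}^*P_1\otimes p_2^*A^m\otimes p_{23}^*P_2\bigr)
\]
is balanced. For $m\gg0$ its support is exactly the composite of the
correspondences $\Supp(P_1)$ and $\Supp(P_2)$. Indeed, the support
of a derived tensor product is the intersection of the supports,
and relative Serre vanishing and global generation apply to its
cohomology sheaves.

By construction of $S$, the irreducible variety
$W^\circ\times_SY^\circ$ is covered by countably many composites of
$\Gamma$, its transpose, and $W\times_VW$. It is therefore contained
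in one of them, hence in the support of a cohomology sheaf
$\mathcal E$ of a balanced kernel on $W\times Y$. Let $\Xi$ be a
smooth projective compactification of $W^\circ\times_SY^\circ$
mapping to $W\times Y$. The ordinary pullback of $\mathcal E$ to
$\Xi$ has rank $\rho>0$. Taking determinants in
$\mathcal E\otimes\omega_W\simeq\mathcal E\otimes\omega_Y$ gives
$\omega_W^\rho\simeq\omega_Y^\rho$ on $\Xi$. Restriction to
$W_s\times\{y\}$ and to $\{w\}\times Y_s$ gives the last assertion.
\end{proof}

\begin{lemma}[Linearity over the base]\label{linear}
Let $f:W^\circ\to S$ and $g:Y^\circ\to S$ be smooth projective
surjections with connected fibres, from dense open subsets to a
smooth affine variety. If \eqref{support} holds, then
$P|_{W^\circ\times Y^\circ}$ is the direct image of a perfect complex
on $W^\circ\times_SY^\circ$ which is invertible as a relative kernel.
In particular, it induces equivalences
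$\Phi_s:\Db(W_s)\to\Db(Y_s)$ compatible with $\Phi$ under direct image.
\end{lemma}
\begin{proof}
By \eqref{support} and open base change, $P$ and its inverse restrict
to inverse equivalences between the dg categories of perfect complexes
on $W^\circ$ and $Y^\circ$. These identify the $E_2$-algebras of
Hochschild cochains. Both algebras have no negative cohomology and
have $\HH^0=\cO(S)$. The induced automorphism of $\cO(S)$ is the
identity: a function acts on $k(w)$ by its value at $f(w)$, and
$\Phi(k(w))$ is supported over $f(w)$.

An $\cO(S)$-linear structure on a dg category is an $E_2$-morphism
from $\cO(S)$ to its Hochschild cochains \cite[Section~5.3]{Lurie}.
Such a morphism factors uniquely through the connective cover, which
here is $\HH^0$. Thus both equivalences are $\cO(S)$-linear.
By \cite[Theorem~8.9]{Toen} they are given by inverse kernels on the
fibre product. These kernels are bounded and coherent because their
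direct images are, and hence perfect. Base change gives the last
assertion.
\end{proof}

\subsection{K-trivial fibrations of a product}

\begin{lemma}\label{projection}
Let $f:W^\circ\to S$ be a K-trivial fibration of a product
$W=V\times V'$ of smooth projective varieties, and let $p:W\to V$
be the projection. There is a K-trivial fibration of $V$ such that
$p(W_s)$ is one of its fibres for general $s\in S$.
\end{lemma}
\begin{proof}
We may assume that $S$ is smooth and that the fibres have positive
dimension. Let $F=W_s$ and fix a polarization of $F$. A nonzero map
between slope-stable vector bundles of degree zero is an isomorphism.
By induction on length, the category $\mathcal A$ of iterated
extensions of such bundles is therefore closed under kernels, images,
and cokernels. By Yau's theorem $F$ has a Ricci-flat metric in the
given class, so $T_F$ is polystable and belongs to $\mathcal A$.
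The normal bundle $T_sS\otimes\cO_F$ is trivial, so $T_W|_F$ and its
direct summand $p^*T_V|_F$ belong to $\mathcal A$ as well. Hence
\[
 dp:T_F\longrightarrow p^*T_V|_F
\]
has constant rank $\rho$, and its image and its cokernel $N$ have
degree zero. The bundle $N$ is a quotient of $T_sS\otimes\cO_F$.
Being globally generated of degree zero, it is trivial.
Shrink $S$ so that $\rho$ is independent of $s$.

We claim that two of the sets $p(W_s)$ which meet are equal.
Fix $x\in p(W^\circ)$ and put $U=(\{x\}\times V')\cap W^\circ$.
Consider the map
\[
 e:U\times_SW^\circ\longrightarrow V,\qquad(w,w')\longmapsto p(w'),
\]
whose source is smooth and irreducible. A tangent vector $(v,v')$ at
$(w,w')$ determines an element of $T_sS$, hence a section of $N$.
The values of this section at $w$ and $w'$ are the classes of
$dp(v)=0$ and $dp(v')$. Since $N$ is trivial, both vanish.
Thus $de$ has rank $\rho$, and the closure of the image of $e$ is
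irreducible of dimension $\rho$. It contains, and therefore equals,
every $p(W_s)$ through $x$.

After shrinking $S$, the subvarieties $p(W_s)$ define a morphism to
the Hilbert scheme of $V$. Let $B$ be a smooth dense open subset of
its image. By the claim, the universal family over $B$ maps
injectively and dominantly to $V$. It is thus an open subset
$V^\circ\subset V$, by Zariski's main theorem. Shrink $B$ so that
$V^\circ\to B$ is smooth. The pullback to $F$ of $T_{p(F)}$ is the
image of $dp$, which has degree zero for every polarization.
Hence $K_{p(F)}\equiv0$.
\end{proof}

\section{Partners of product quotients}\label{secquotients}

\subsection{Products in codimension one}

The following lemma uses a standard argument for regular foliations
with compact leaves; compare \cite{Hoering}.

\begin{lemma}\label{product}
Let $V$ be a smooth projective variety isomorphic in codimension one
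to a product $U_1\times U_2$ of smooth varieties. Then the two
projections induce an isomorphism $V\simeq V_1\times V_2$, where
$V_i$ is smooth, projective, and birational to $U_i$.
\end{lemma}
\begin{proof}
The idempotents defining the splitting of the tangent bundle extend
over codimension two. Hence $T_V=\cF_1\oplus\cF_2$, where $\cF_i$ is
a regular foliation tangent to the fibres of $V\dashrightarrow U_i$.
The closure of a general fibre is generically tangent to $\cF_i$,
so in a foliation chart it is a union of plaques. It is thus a
compact leaf.

Let $V_i$ be the normalization of the closure of this family of
leaves in the Chow variety. The support of a limit cycle is connected,
is a union of leaves, and has dimension $\operatorname{rk}\cF_i$.
It is therefore a single leaf, and the cycle is determined by its
degree and any one of its points. The evaluation map from the
universal cycle over $V_i$ to $V$ is consequently finite and
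birational, hence an isomorphism. We obtain morphisms $V\to V_i$
whose fibres are the leaves of $\cF_i$. Since the foliations are
transverse, the birational morphism $V\to V_1\times V_2$ is finite.
Its target is normal, so it is an isomorphism, and each $V_i$ is smooth.
\end{proof}

\subsection{The geometry of a partner}

The last two steps below follow the pattern of
\cite[Lemma~2.9]{Zuo}: terminality excludes exceptional divisors,
and purity then produces an \'etale cover.

\begin{proof}[Proof of Theorem~\ref{quotient}]
Put $W=(X\times Z)/G$ and let $\Phi:\Db(W)\to\Db(Y)$ be an
equivalence. Apply Proposition~\ref{fibration} with $C$ a point.
We shrink $S$ whenever convenient.

\medskip\noindent
\emph{The base of the fibration.}
Let $\wt W^\circ\subset X\times Z$ be the preimage of $W^\circ$, with
Stein factorization $\wt W^\circ\to\wt S\to S$. The first map is a
K-trivial fibration, and the second is finite \'etale. Apply
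Lemma~\ref{projection} to both projections. Since $Z$ is primitive,
there is a K-trivial fibration $X^\circ\to B$ such that the fibres
over $\wt S$ have the form $X_b\times\{z\}$. The resulting morphism
$\wt S\to B\times Z$ is injective and dominant, hence an open
immersion, and
\[
 \wt W^\circ=X^\circ\times_B\wt S.
\]
We may assume that $\wt S$ lies over the free locus of $Z$, and we
replace $B$ by the image of $\wt S$. Then $G$ acts on
$X^\circ\to B$, the map $\wt S\to S$ is a $G$-torsor, and
$\wt W^\circ=W^\circ\times_S\wt S$. Put
$\wt Y^\circ=Y^\circ\times_S\wt S$. This is a connected \'etale
$G$-cover of $Y^\circ$.

\medskip\noindent
\emph{A birational product.}
Let $\mathcal M\to B$ be the algebraic space of simple complexes
without negative self-extensions on the fibres of $X^\circ\to B$
\cite{Inaba,Lieblich}. It carries a $G$-action. The corresponding
space for $\wt W^\circ\to\wt S$ is $\mathcal M\times_B\wt S$, an open
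subspace of $\mathcal M\times Z$. By Lemma~\ref{linear} and base
change, it is isomorphic to the corresponding space for
$\wt Y^\circ\to\wt S$. In the latter, the skyscraper sheaves form an
open subspace isomorphic to $\wt Y^\circ$; compare
\cite[Section~5]{LO}. We obtain an open immersion
\begin{equation}\label{moduli}
 \wt Y^\circ\hookrightarrow\mathcal M\times Z.
\end{equation}
It is equivariant for the diagonal action, since the relative kernel
is pulled back from $S$. Let $X_0\subset\mathcal M$ be the image of
$\wt Y^\circ$. This is a smooth irreducible $G$-stable open subspace,
and $\wt Y^\circ$ is dense in $X_0\times Z$. Thus $Y$ is birational
to $(X_0\times Z)/G$.

\medskip\noindent
\emph{The canonical class.}
Put $\Xi=X^\circ\times_BX_0$. The variety
$\wt W^\circ\times_{\wt S}\wt Y^\circ$ is open in $\Xi\times Z$, so
Proposition~\ref{fibration} gives
\begin{equation}\label{crepantone}
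 K_Y=K_X+K_Z\qquad\text{in }\bPic(\Xi\times Z).
\end{equation}
Choose a smooth projective model $\widehat Y$ of $X_0\times Z$ with
morphisms to $Y$ and $Z$. For general $z\in Z$, the fibre
$\widehat Y_z$ is a smooth projective model of $X_0$. Let
$H\in\bPic(X_0)$ be the class of the pullback of $K_Y$ to this fibre.
Restricting \eqref{crepantone} over $z$ gives $H=K_X$ in
$\bPic(\Xi)$. Substituting this into \eqref{crepantone} and using
injectivity of pullback, we find
\begin{equation}\label{crepanttwo}
 K_Y=H+K_Z\qquad\text{in }\bPic(X_0\times Z).
\end{equation}
In particular, $H$ is $G$-invariant.

Let $X_1$ be a smooth projective $G$-equivariant model of $X_0$
dominating $\widehat Y_z$. The ramification divisors of
$\widehat Y\to Y$ and $X_1\to\widehat Y_z$ are effective, and
$K_{\widehat Y}$ restricts to $K_{\widehat Y_z}$. Hence
\[
 H=K_{X_1}-E
\]
for an effective $\Q$-divisor $E$ on $X_1$. By averaging, we may
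take $E$ to be $G$-invariant.

\medskip\noindent
\emph{Comparison of discrepancies.}
Set $\overline Y=(X_1\times Z)/G$. Ages are nonnegative and additive
on products, so \eqref{reidtai} holds on $X_1\times Z$. Thus the
quotient map is \'etale in codimension one, and $\overline Y$ is
terminal and $\Q$-factorial. The divisor $E\times Z$ descends to an
effective $\Q$-divisor $\overline E$, and \eqref{crepanttwo} becomes
$K_Y=K_{\overline Y}-\overline E$ in $\bPic(Y)$.

Choose a common resolution $a:N\to Y$, $b:N\to\overline Y$, and write
\[
 K_N=a^*K_Y+E_a=b^*K_{\overline Y}+E_b.
\]
By terminality, $E_a$ and $E_b$ are effective, and their components
are exactly the exceptional prime divisors of $a$ and $b$,
respectively. We have $E_a\sim_\Q E_b+b^*\overline E$. No multiple
of an effective exceptional divisor moves, so
\[
 E_a=E_b+b^*\overline E.
\]
A prime divisor of $N$ is therefore contracted by $a$ if and only if
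it is contracted by $b$ or lies over $\overline E$. Hence $Y$ is
isomorphic in codimension one to $\overline Y\setminus\Supp\overline E$.

\medskip\noindent
\emph{The product cover.}
Let $\wt Y$ be the normalization of $Y$ in $\C(X_1\times Z)$. It is
isomorphic in codimension one to $(X_1\setminus\Supp E)\times Z$.
The map $\wt Y\to Y$ is \'etale in codimension one, hence \'etale by
purity. Thus $\wt Y$ is smooth and $G$ acts freely on it.
Lemma~\ref{product} gives $\wt Y\simeq X'\times Z'$, with $X'$
birational to $X_1$ and $Z'$ birational to $Z$. The group preserves
both projections, so its action is diagonal and $Z'\dashrightarrow Z$
is equivariant.

Restricting \eqref{crepanttwo} over a general point of $X_0$ gives
$K_{Z'}=K_Z$ in $\bPic(Z)$. If $\pm K_Z$ is ample, every curve on a
common resolution which is contracted in $Z'$ is contracted in $Z$.
Then $Z'\to Z$ is a morphism. Its ramification divisor is effective
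and $\Q$-linearly trivial, hence zero, so it is an isomorphism.
\end{proof}

Taking $G=1$ proves Theorem~\ref{main}(1).

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{classification}]
Keep the preceding notation, with $Y=(X'\times Z)/G$. The sign
hypothesis implies that every curve of $K_W$-degree zero is contracted
by $W\to Z/G$. Each connected set $\Gamma_y$ thus maps to a point of
$Z/G$. As in Proposition~\ref{fibration}, these points define a
morphism $Y\to Z/G$. It agrees with the projection on $Y^\circ$,
hence everywhere. Therefore
\[
 \Gamma\subset W\times_{Z/G}Y.
\]
Let $Z_1$ be a dense $G$-stable affine open subset of the free locus
of $Z$. Apply Lemma~\ref{linear} over $Z_1/G$ and pull back to $Z_1$.
This gives a $G$-linearized complex $P_1$ on $X\times X'\times Z_1$
whose fibres define equivalences $\Phi_z:\Db(X)\to\Db(X')$.
The first assertion follows.

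Suppose $H^1(Z,\cO_Z)=0$. Fix a general $z_0\in Z_1$ and let $Q$ be
the kernel of $\Phi_{z_0}$. Being a skyscraper sheaf is an open
condition in families. Near $z_0$, the relative kernel of
$\Phi_z\Phi_{z_0}^{-1}$ is therefore a line bundle on the graph of a
family of automorphisms of $X'$; see the proof of
\cite[Corollary~5.23]{Huybrechts}. By \eqref{moduli}, for general
$(x',z)$ the object $\Phi_z^{-1}(k(x'))$ is the direct image of the
complex classified by $x'\in\mathcal M$. It does not depend on $z$,
so these automorphisms are the identity. Every rational map
$Z\dashrightarrow\Pic^0(X')$ is constant. After shrinking $Z_1$,
keeping it affine and $G$-stable, we thus have
\[
 P_1\simeq Q\bo\mathcal L_1,\qquad\mathcal L_1\in\Pic(Z_1).
\]

It follows that there are isomorphisms $\theta_g:g^*Q\to Q$ for
$g\in G$. Since $Q$ is simple and $Z_1$ is affine, the linearization
of $P_1$ has the form $\theta_g\bo\psi_g$, where the maps
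$\psi_g:g^*\mathcal L_1\to\mathcal L_1$ satisfy the cocycle condition
up to constants. Extend $\mathcal L_1$ to a coherent subsheaf of its
direct image on $Z$, take the sum of its translates under the
$\psi_g$, and pass to the double dual. The result is a line bundle
$\mathcal L$ to which all the $\psi_g$ extend as isomorphisms.
Thus $Q\bo\mathcal L$ is linearizable.

Conversely, if $Q\bo\mathcal L$ is linearizable, then so is the
equivalence kernel $Q\bo\Delta_{Z*}\mathcal L$ from $X\times Z$ to
$X'\times Z$. A linearized equivalence kernel descends to an
equivalence of the free quotients \cite[Proposition~4.2]{KS}.
\end{proof}

\section{Factors with trivial canonical bundle}\label{sectrivial}

We first split the tangent bundle on the fibres of
Proposition~\ref{fibration}. Hochschild classes of the factor then
extend the resulting foliation over the whole partner. Lefschetz
operators and Hodge--Riemann positivity were applied to derived
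equivalences by Taelman \cite{Taelman} and Abuaf \cite{Abuaf}, whose
arguments start from Hochschild classes of degree at most two.
Here the relevant class has degree equal to the rank of the foliation.

\subsection{The Lefschetz action on polyvector fields}

Let $V$ be smooth and projective of dimension $n$, with a nowhere
vanishing holomorphic $n$-form $\Omega$. Fix a Ricci-flat K\"ahler
form $\omega$ with rational class, and put
\[
 R=\HT^*(V),\qquad R^k=\bigoplus_{p+q=k}H^q(V,\wedge^pT_V).
\]
Contraction makes $H^*(V,\C)$ a free $R$-module with basis $\Omega$.
Through $x\mapsto x\Omega$ we transfer to $R$ the harmonic
representatives, the Hodge inner product, and the $\SL_2$-action of
the Lefschetz triple $(L,h,\Lambda)$. Then $h$ acts on
$H^q(\wedge^pT_V)$ by $q-p$. Scale $\Omega$ so that $\|1\|=1$.
With this normalization, $\|x\|^2$ is the average of the squared
pointwise norm of the harmonic representative.

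By Bochner's principle, classes with $p=0$ or $q=0$ have parallel
representatives \cite{Beauville}. Multiplication by a parallel tensor
commutes with the Laplacian, so it preserves harmonic representatives.

Let $w\in\SL_2$ be the Weyl element which sends $L^j\alpha/j!$ to
$(-1)^jL^{n-m-j}\alpha/(n-m-j)!$ for primitive $\alpha\in H^m(V)$.
Write $\alpha^\vee=i^m\alpha$ for $\alpha\in H^m(V)$, and set
\[
 \beta(x,y)=\int_V(x\Omega)^\vee\wedge\overline{y\Omega}.
\]
This is the sesquilinear form associated with the Mukai pairing.

\begin{lemma}\label{lefschetz}\leavevmode
\begin{enumerate}
\item The group $\SL_2$ acts on $R$ by graded algebra automorphisms.
\item For $k\geq2$, every graded derivation of $R$ of degree $-k$
vanishes on $R^k$.
\item There are constants $c_k$ of modulus one with
$\langle x,y\rangle=c_k\beta(x,wy)$ for $x,y\in R^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\omega\wedge\Omega=0$, the operator $L$ is induced by the
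pointwise derivation of $\wedge T_V\otimes\wedge\overline T{}_V^*$
which maps $T_V$ to $\overline T{}_V^*$ by $v\mapsto-\iota_v\omega$
and kills $\overline T{}_V^*$. Thus $L$ and $h$ are derivations.
The multiplication tensor of $R$ has weight zero and is killed by
$L$, so it is invariant. This proves (1).

By (1), the restrictions to $R^k$ of the derivations in (2) form a
subrepresentation of $(R^k)^*$. If nonzero, it contains a vector of
weight zero or one. There are then a derivation $\partial$ and a
class $x\in H^q(\wedge^pT_V)$ with $\partial x=1$ and $|p-q|\leq1$.
As $k\geq2$, we have $p,q\geq1$. A generator $u$ of $H^n(V,\cO_V)$
satisfies $xu=0$, so $u=\pm x\,\partial u$. The right-hand side has
no component in $H^*(V,\cO_V)$, a contradiction.

For (3), Weil's formula for the Hodge star gives
\[
 \langle\alpha,\alpha'\rangle
 =(-1)^{m(m+1)/2}\,i^{b-a}\int_V\alpha\wedge\overline{w\alpha'}
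 \qquad(\alpha,\alpha'\in H^{a,b}(V),\ m=a+b).
\]
On $R^k\Omega$ the difference $a-b=n-k$ is fixed, and
$(-1)^{m(m+1)/2}i^{-m}$ depends only on the parity of $m$.
Different Hodge types are orthogonal for both sides of (3).
\end{proof}

\subsection{Splitting the tangent bundle of a fibre}

Let $Z$ be smooth and projective with trivial canonical bundle.
Then $A=\Aut^0(Z)$ is an abelian variety, and $A\to\Alb(Z)$ is an
isogeny. If $K$ is its kernel and $Z_0$ is an Albanese fibre, then
$Z=(A\times Z_0)/K$, with $K$ acting on $A$ by translations.

Suppose that $\Psi:\Db(F\times Z)\to\Db(V)$ is an equivalence, where
$F$ also has trivial canonical bundle. We identify $\HH^*$ with
$\HT^*$ by the Hochschild--Kostant--Rosenberg isomorphism twisted by
the square root of the Todd class. Then $\Psi$ induces an isomorphism
of graded algebras on $\HT^*$. Its cohomological transform is
compatible with the contraction actions \cite{CRV,MS}; see also
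\cite{Taelman}. This transform is rational, and it preserves the
Mukai pairing and the difference of the Hodge indices
\cite[Section~5.2]{Huybrechts}. We may therefore write
\[
 R=R_1\otimes R_2,\qquad H^*(V,\Q)=H_1\otimes H_2,
\]
where
\[
 R_1=\HT^*(F\times A),\quad R_2=\HT^*(Z_0)^K,\quad
 H_1=H^*(F\times A,\Q),\quad H_2=H^*(Z_0,\Q)^K.
\]
The class $\Omega$ is a product of volume forms of the two factors.
Put $d_1=\dim(F\times A)$ and $d_2=\dim Z_0$. The top degree of $R_i$
is $2d_i$, and $R_i^{2d_i}$ is a line. Moreover $R_2^1=0$, because
$\dim\HT^1(Z)=2\dim A$.

\begin{proposition}\label{splitting}
There is an orthogonal parallel decomposition $T_V=T_1\oplus T_2$,
with $\operatorname{rk}T_i=d_i$, such that:
\begin{enumerate}
\item the harmonic representative of each class in $R_i$ is a
section of $\wedge T_i\otimes\wedge\overline T{}_i^*$;
\item $R_i$ contains nonzero parallel sections of $\wedge^{d_i}T_i$
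and of $\wedge^{d_i}\overline T{}_i^*$;
\item the leaves of $T_2$ are compact.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $d_1,d_2>0$.

\medskip\noindent
\emph{The subalgebras $R_i$ are stable under $\SL_2$.}
Let $\fm\subset R$ and $\fm_i\subset R_i$ be the ideals of elements
of positive degree, so that
\begin{equation}\label{indecomposables}
 \fm/\fm^2=\fm_1/\fm_1^2\oplus\fm_2/\fm_2^2.
\end{equation}
Every derivation $\xi$ of degree zero preserves this sum.
Indeed, suppose that $x\in R_1^k$ and that $\xi x$ has a nonzero
component in $\fm_2/\fm_2^2$. Then $k\geq2$, since $R_2^1=0$.
Choose a linear form $\lambda$ on $R_2$, concentrated in degree $k$,
which kills $\fm_2^2$ but not this component. With the Koszul sign
rule, $(1\otimes\lambda)\circ\xi|_{R_1}$ is a derivation of $R_1$ of
degree $-k$ which does not kill $x$. Extend it to a derivation of $R$
vanishing on $R_2$. This contradicts Lemma~\ref{lefschetz}(2).
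The same argument applies with the factors exchanged.

Let $D$ be the derivation which acts on $R_1^k\otimes R_2^l$ by $l$.
These subspaces are mutually $\beta$-orthogonal, by consideration of
Hodge types on the two factors. Hence $\beta(Dx,y)=\beta(x,Dy)$.
Lemma~\ref{lefschetz}(3) now shows that the adjoint of $D$ for the
Hodge inner product is
\[
 D^*=w^{-1}Dw,
\]
which is again a derivation. Let $\xi\in\{L,h,\Lambda\}$ and
$\delta=[\xi,D]$. Since $\xi$ preserves \eqref{indecomposables},
$\delta$ vanishes on $\fm/\fm^2$, and so
$\delta(\fm^j)\subset\fm^{j+1}$. Its adjoint
$\delta^*=[D^*,\xi^*]$ is a derivation of degree zero and preserves
each $\fm^j$. Thus $\delta^*\delta$ is nilpotent, and positivity gives
$\delta=0$. It follows that $\SL_2$ preserves every
$R_1^k\otimes R_2^l$, and in particular $R_1$ and $R_2$.

On homogeneous elements, $\beta$ is up to sign the product of a form
on $R_1$ and a form on $R_2$. Since $w(xy)=w(x)w(y)$ and $\|1\|=1$,
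Lemma~\ref{lefschetz}(3) also yields
\begin{equation}\label{norms}
 \|xy\|=\|x\|\,\|y\|\qquad(x\in R_1^k,\ y\in R_2^l).
\end{equation}

\medskip\noindent
\emph{The Pl\"ucker relations.}
The weights of $h$ on $R^k$ are at least $-k$, and the space of
weight $-k$ is $H^0(\wedge^kT_V)$. The line $H^0(\wedge^nT_V)$ is
therefore spanned by a product $\eta_1\eta_2$ with
\[
 \eta_i\in R_i\cap H^0(\wedge^{k_i}T_V),\qquad k_1+k_2=n.
\]
The class $L^{k_i}\eta_i\in H^{k_i}(\cO_V)$ is nonzero. Thus
$t_i=\eta_i\cdot L^{k_i}\eta_i$ is a nonzero parallel tensor, and
represents a nonzero element of $R_i^{2k_i}$. This gives
$k_i\leq d_i$, and hence $k_i=d_i$ for both $i$.

The line $R_i^{2d_i}$ is a trivial representation of $\SL_2$. It
contains $\eta_i\cdot L^{d_i-1}\eta_i$, which has weight $-2$, so this
class is zero. Being parallel, the tensor $\eta_i\cdot L^{d_i-1}\eta_i$
vanishes pointwise. Its coefficients in a basis of
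$\wedge^{d_i-1}\overline T{}_V^*$ give
\[
 \eta_i\wedge\iota_\phi\eta_i=0
 \qquad(\phi\in\wedge^{d_i-1}T_V^*).
\]
These are the Pl\"ucker relations. Hence $\eta_i$ spans
$\wedge^{d_i}T_i$ for a parallel subbundle $T_i$ of rank $d_i$.

Identify $\overline T{}_i^*$ with a subbundle of $\overline T{}_V^*$
by the metric, and rescale $t_i$ to have norm one. It spans the top
exterior power of $T_i\oplus\overline T{}_i^*$. For a harmonic tensor
$y$, the product $t_1y$ is harmonic. Its pointwise norm is that of
the component of $y$ in the exterior algebra of
$(T_1\oplus\overline T{}_1^*)^\perp$. For $y\in R_2^l$, equation
\eqref{norms} forces $y$ to equal this component. Taking $y=\eta_2$
gives $T_2=T_1^\perp$. The same argument with $t_2$ completes the
proof of (1) and (2).

\medskip\noindent
\emph{Compactness of the leaves.}
Write $\omega=\omega_1+\omega_2$ according to the decomposition, and
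let $L_i$ be cup product with $[\omega_i]$. On $R$, this operator is
the derivation defined by $\omega_i$. By (1), it agrees with $L$ on
$R_i$ and kills the other factor. On $H_1\otimes H_2\otimes\C$ we
thus have $L_1=\ell_1\otimes1$ and $L_2=1\otimes\ell_2$, with
$\ell_1,\ell_2$ nilpotent. The partial trace over $H_2$ of the
rational operator $L=L_1+L_2$ is $(\dim H_2)\ell_1$. Hence $\ell_1$
is rational, and so is $[\omega_1]=L_1(1_V)$.

Pass to a finite \'etale cover $A_0\times M$ of $V$, with $A_0$
abelian and $M$ a product of simply connected factors with irreducible
holonomy \cite{Beauville}. The parallel bundle $T_2$ becomes the sum
of the tangent bundles of some factors of $M$ and a constant subbundle
of $T_{A_0}$. The latter is the kernel of the constant form
$\omega_1|_{A_0}$. This form has rational class, so its kernel is
tangent to an abelian subvariety. This proves (3).
\end{proof}

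\subsection{Extension over the degenerate fibres}

We use the following theorem of Loray, Pereira, and Touzet
\cite[Theorem~5.6]{LPT}. Let $\mathcal G\subset T_Y$ be a regular
foliation on a smooth projective variety, with trivial determinant
and with a compact leaf. Then there is a finite \'etale cover
$X'\times Z'\to Y$ on which $\mathcal G$ becomes the relative tangent
bundle of the projection to $X'$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Put $W=X\times Z$ and let $\Phi:\Db(W)\to\Db(Y)$ be an equivalence.
Keep $A$, $Z_0$, and $R_2\subset\HH^*(Z)$ as above, and write
$d=\dim Z_0$. Apply Proposition~\ref{fibration} with $C=Z$.
For $s\in S$, Lemma~\ref{linear} gives an equivalence
$\Db(X_s\times Z)\simeq\Db(Y_s)$ between varieties with torsion
canonical bundles. It lifts to their canonical covers, compatibly
with direct images \cite[Theorem~4.5]{BM}. Denote these covers and
their natural maps by
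\[
 i_s:F_s\times Z\longrightarrow W,\qquad j_s:V_s\longrightarrow Y.
\]
We obtain an equivalence $\Psi_s:\Db(F_s\times Z)\to\Db(V_s)$ with
\begin{equation}\label{compatibility}
 \Phi\circ i_{s*}\simeq j_{s*}\circ\Psi_s.
\end{equation}
Let $T_{2,s}\subset T_{V_s}$ be the subbundle supplied by
Proposition~\ref{splitting}.

\medskip\noindent
\emph{Global Hochschild classes.}
For $a\in R_2^d$, transport $1\otimes a$ by $\Phi$ and by $\Psi_s$
to classes $a_Y\in\HH^d(Y)$ and $a_s\in\HH^d(V_s)$. A Hochschild class
of degree $d$ gives a natural morphism $E\to E[d]$ for every object
$E$. The map $i_s$ is the identity on $Z$, so $i_{s*}$ commutes with
the action of $1\otimes a$. By \eqref{compatibility},
\begin{equation}\label{action}
 (a_Y)_{j_{s*}E}=j_{s*}\bigl((a_s)_E\bigr)\qquad(E\in\Db(V_s)).
\end{equation}

The action on skyscraper sheaves is given by the component in
$H^0(\wedge^dT)$, which is unaffected by the Todd twist. Let
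$\eta_a\in H^0(Y,\wedge^dT_Y)$ and $\eta_{a,s}$ be these components of
$a_Y$ and $a_s$. Taking $E=k(v)$ in \eqref{action} gives
\begin{equation}\label{polyvector}
 \eta_a(j_s(v))=(\wedge^ddj_s)\bigl(\eta_{a,s}(v)\bigr).
\end{equation}
By Proposition~\ref{splitting}(1), $\eta_{a,s}$ is a section of the
line bundle $\wedge^dT_{2,s}$. Hence $\eta_a$ is decomposable or zero
at each point of $Y^\circ$, and therefore at each point of $Y$.

Similarly, let $u_a\in H^d(Y,\cO_Y)$ be the action of $a_Y$ on
$\cO_Y$. Take $E=\cO_{V_s}$ in \eqref{action} and use naturality for
$\cO_Y\to j_{s*}\cO_{V_s}$. This shows that $j_s^*u_a$ is the action
of $a_s$ on $\cO_{V_s}$. In particular, $j_s^*u_a=a_s$ whenever $a_s$
lies in $H^d(V_s,\cO_{V_s})$.

\medskip\noindent
\emph{A regular foliation.}
Fix $s_0\in S$. By Proposition~\ref{splitting}(2), there are
$a,b\in R_2^d$ such that $a_{s_0}$ spans $\wedge^dT_{2,s_0}$ and
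$b_{s_0}$ spans $\wedge^d\overline T{}_{2,s_0}^*$. The complex
conjugate of $u_b$ is a holomorphic $d$-form $\alpha$ on $Y$.
The regular function $\alpha(\eta_a)$ is constant, because $Y$ is
projective. It is nonzero on $Y_{s_0}$ by the preceding formulas.
Thus $\eta_a$ vanishes nowhere on $Y$.

It follows that $\eta_a$ defines a subbundle $\cF\subset T_Y$ of
rank $d$ with trivial determinant; for $d=0$ we take $\cF=0$.
By \eqref{polyvector}, we have $j_s^*\cF=T_{2,s}$ for every $s\in S$.
Hence $\cF$ is involutive, and its leaves in $Y^\circ$ are compact.
Every holomorphic one-form on $Y$ vanishes on $\cF$. Indeed, the
conjugate of its pullback to $V_s$ lies in $R^1=R_1^1$, so
Proposition~\ref{splitting}(1) applies.

\medskip\noindent
\emph{The abelian directions.}
The algebraic groups $\Aut^0(W)\times\Pic^0(W)$ and
$\Aut^0(Y)\times\Pic^0(Y)$ are isomorphic
\cite[Theorem~4.18]{Rouquier}, and the two Picard varieties are
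isogenous \cite[Theorem~A]{PS}. By Poincar\'e reducibility, the
largest abelian subvarieties of $\Aut^0(W)$ and $\Aut^0(Y)$ are
isogenous. Thus $\Aut^0(Y)$ contains an abelian variety $A'$
isogenous to $A$.

The homomorphism $A'\to\Alb(Y)$ has finite kernel, by the theorem of
Nishi and Matsumura \cite{Matsumura}. Since one-forms vanish on $\cF$,
the sum
\[
 \mathcal G=\cF\oplus(\operatorname{Lie}A'\otimes\cO_Y)
\]
is a subbundle of $T_Y$. It has rank $\dim Z$ and trivial determinant.
The complete connected group $A'$ acts trivially on
$H^0(Y,\wedge^dT_Y)$, so it preserves $\cF$. Hence $\mathcal G$ is
involutive, and the $A'$-saturation of a compact leaf of $\cF$ is a
compact leaf of $\mathcal G$. The theorem of Loray, Pereira, and
Touzet now gives the cover $X'\times Z'\to Y$, and
$\det\mathcal G\simeq\cO_Y$ gives $\omega_{Z'}\simeq\cO_{Z'}$.

Finally, suppose that $Y$ is simply connected. Then $A=0$ and
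$Y=X'\times Z'$. Each $Y_s$ is a union of leaves of $\cF$, so
$V_s=V'\times Z'$ with $T_{2,s}=T_{Z'}$. Since $Z'$ is simply
connected, the Ricci-flat metric on $V_s$ is a product.
Proposition~\ref{splitting}(1) gives $R_1\subset\HT^*(V')$ and
$R_2\subset\HT^*(Z')$. Both inclusions are equalities by dimension,
so $\HH^*(Z)=R_2\simeq\HH^*(Z')$.
\end{proof}

\begin{remark}[Scope of the results]\label{scope}
Outside Theorem~\ref{classification}, we do not prove that the factors
of a partner are derived equivalent to the original factors.
In Theorem~\ref{main}(1), the proof shows that $X$ and $X'$ have
K-trivial fibrations over a common base with derived equivalent
fibres. The remaining difficulty is that special fibres of $\Gamma$
may map nontrivially to $Z$ when the signs of $K_X$ and $K_Z$ differ.
We also do not treat two arbitrary factors. If a factor has a
nontrivial torsion canonical bundle, the polyvector field used in
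Section~\ref{sectrivial} need not exist.
\end{remark}

\end{document}
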